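\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,microtype}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}

\title[Layer degrees for transversal Berge Hamilton cycles]{The layer degrees that force a transversal Berge Hamilton cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Fix $r\ge3$ and consider $r$-graphs $H_1,\ldots,H_n$ on the same $n$ vertices, with $n$ large. We show that they have a rainbow Berge Hamilton cycle as soon as the $i$th layer has minimum vertex degree at least $\binom{\lfloor(i-1)/2\rfloor}{r-1}+1$ for each $i$. None of these $n$ bounds can be lowered, so this determines every sequence of minimum degrees that forces such a cycle.
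\end{abstract}

\maketitle

\begingroup\small
\noindent\textit{2020 Mathematics Subject Classification.}\enspace 05C65, 05C45, 05D15.\par
\noindent\textit{Keywords.}\enspace Berge Hamilton cycle, $r$-graph system, transversal, sequence of minimum degrees.
\endgroup

\section{Introduction}
By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ makes a graph on $n\ge3$ vertices Hamiltonian. Joos and Kim~\cite{JK} showed that $n$ such graphs on one vertex set have a Hamilton cycle with an edge from each. This answered a question of Aharoni and sharpened an asymptotic result of Cheng, Wang and Zhao~\cite{CWZ}. Here we ask how much degree each individual layer needs in the corresponding problem for Berge cycles.

An \emph{$r$-graph system} $\mathcal H=(H_1,\ldots,H_n)$ consists of $n$ families of $r$-subsets of an $n$-set $V$. We call $H_i$ the layer of colour $i$, and write $\delta_1(H_i)$ for the least number of its edges through a vertex. A \emph{rainbow Berge Hamilton cycle} is a cyclic ordering of $V$ in which the $n$ consecutive pairs are given distinct colours and distinct \emph{representatives}. The representative of a pair of colour $i$ must be an edge of $H_i$ containing that pair.

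For $2r<n$, Kostochka, Luo and McCourt~\cite{KLM} found that the minimum degree threshold for a Berge Hamilton cycle in one $r$-graph is $D_n$, where
\begin{equation}\label{eq:D}
 D_i=\binom{\lfloor(i-1)/2\rfloor}{r-1}+1 .
\end{equation}
Chen, Jin and Wei~\cite{CJW} proved that degree $D_n$ in all $n$ layers gives a rainbow Berge Hamilton cycle. Both papers also settle the range $2r\ge n$. We show that, for large $n$, the $i$th layer needs only $D_i$.

\begin{theorem}\label{thm:main}
For every $r\ge3$ there is $n_0$ such that the following holds for $n\ge n_0$. Let $0\le d_1\le\dots\le d_n\le\binom{n-1}{r-1}$ be integers. Every $r$-graph system on $n$ vertices with $\delta_1(H_i)\ge d_i$ for all $i$ has a rainbow Berge Hamilton cycle if and only if $d_i\ge D_i$ for all $i$.
\end{theorem}

Thus the hypothesis of~\cite{CJW} is needed in just two layers, or in one if $n$ is odd. The average degree requirement falls by a factor of $r-o(1)$.

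For necessity, fix $i$ and a set $X$ of $\lfloor(i-1)/2\rfloor$ vertices. Let $H_1,\ldots,H_i$ consist of the $r$-sets with at most one vertex outside $X$, a construction used in~\cite{KLM}, and let the other layers be complete. The first $i$ layers have minimum degree $D_i-1$. A rainbow Berge Hamilton cycle would have $i>2|X|$ pairs meeting $X$, which is impossible.

Unlike the theorem of~\cite{CJW}, ours needs $n$ to be large. Let $2r<n<2r(r-1)$ and $|X|=\lfloor(n-1)/2\rfloor$. Cover $V\setminus X$ by a family $\cE$ of at most $r-1$ of its $r$-subsets. Put $H_i=\cE\cup\binom Xr$ for $i\le2r-2$, and in the other layers add all $r$-sets with one vertex outside $X$. Then $\delta_1(H_i)\ge D_i$. However, a cycle with $b$ representatives in $\cE$ would have degree sum at least $(n-b)+(2r-2-b)\ge n>2|X|$ on $X$. So $n_0\ge2r(r-1)$. Our proof gives no explicit upper bound on $n_0$.

The theorem also fails for graphs, where $D_i=\lceil i/2\rceil$. For even $n$, take three copies of $K_{n/2,n/2}$ and $n-3$ copies of its complement. A rainbow Hamilton cycle would cross the bipartition exactly three times.

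Earlier work on a single hypergraph includes the threshold for small $r$~\cite{CP} and P\'osa-type conditions~\cite{Salia}, in which the bound varies with the vertex. For systems with $n\le2r$, the conclusion of~\cite{CJW} has been strengthened to rainbow vertex-pancyclicity~\cite{Pan}. Conditions that vary with the colour have been studied for rainbow matchings, in terms of the sizes of the layers; see Kupavskii and Popova~\cite{KP}.

As in~\cite{CJW}, we find an ordinary cycle in the shadows, treat pairs of small codegree separately, and then choose representatives. The new difficulty is that the examples above can be nested, so that the hypothesis is tight for all $i$ at once. We take a largest set $X$ that behaves like the set in these examples. Section~\ref{sec:long} places the colours that can avoid $X$. If $X$ is negligible, Section~\ref{sec:zero} finishes by absorption~\cite{RRS,CWZ}, with a separate two-clique case as in~\cite{CS}. Otherwise we fill $X$ by an exact greedy procedure (Section~\ref{sec:fill}). Section~\ref{sec:half} adds the exchanges needed when $X$ contains about half of the vertices.

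\subsection{General notation}
Put $k=r-1$. The shadow $F_i$ is the graph of pairs lying in an edge of $H_i$, and the \emph{codegree} of a pair is the number of these edges. A pair of $F_i$ is \emph{strong} if its codegree is at least $3$ when $r=3$, or at least $n$ when $r\ge4$. Otherwise it is \emph{weak}. The strong pairs form the graph $G_i$. We write $F_i(v)$ and $G_i(v)$ for neighbourhoods, and $e_i(A,A')$ for the number of $(a,a')\in A\times A'$ with $aa'\in G_i$.

A \emph{forest} is a union of disjoint paths whose pairs have distinct colours, a pair of colour $i$ lying in $F_i$. Isolated vertices count as paths. To \emph{place} a colour is to add a pair of that colour. Every vertex has two \emph{slots}, and a pair occupies one slot at each end. Other slots are \emph{free}, and a vertex with no free slot is \emph{saturated}. We often choose one end of a pair, its \emph{tail}, before the other end, its \emph{head}.

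Every claim about a random choice follows from the Chernoff or Azuma--Hoeffding inequality and a union bound over $n^{O(1)}$ events. We omit rounding where it does not matter.

\subsection{Barriers}\label{sec:barriers}
Fix $r$, and suppose for a contradiction that there is a sequence of systems with $n\to\infty$ and $\delta_1(H_i)\ge D_i$ that have no rainbow Berge Hamilton cycle. A \emph{barrier} is a choice, along a subsequence, of sets $X\subseteq V$ such that $|X|\le n/2$, the ratio $|X|/n$ converges, and
\[
 \sum_{i\le2|X|}e(G_i-X)=o(n^3).
\]
The empty set is a barrier. By a diagonal argument, the possible limits of $|X|/n$ have a maximum $\xi$. Pass to a subsequence with a barrier $X$ attaining it, take $X=\varnothing$ if $\xi=0$, and put $Y=V\setminus X$.

We keep this setting throughout and use constants
\[
 \eps\gg\alpha\gg\lambda\gg\beta\gg\tau\gg\pi\gg\eta\gg\delta\gg\gamma\gg\kappa\gg\rho>0 .
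\]
Each is small in terms of $r$, the chosen sequence and the preceding constants. In particular, $\eps$ is small compared with those of $\xi$ and $1/2-\xi$ that are positive. Constants in $O(\cdot)$ depend only on $r$ and $\xi$.

\section{Links and matchings}\label{sec:tools}

\subsection{Strong pairs and lists}

\begin{lemma}\label{lem:strong}
The following hold uniformly in $i$.
\begin{enumerate}
\item[(i)] $\delta(G_i)\ge i/2-o(n)$, and $\delta(G_i)\ge i/2-O(1)$ if $i\ge n/20$.
\item[(ii)] If $i\ge n/2$, then for all but $o(n)$ vertices $v$, the set $G_i(v)$ spans at least $i^2/8-o(n^2)$ pairs of $G_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
A weak pair has codegree $O(n^{k-2})$. Hence $\binom{|G_i(v)|}k\ge D_i-O(n^{k-1})$, which gives (i). Only $O(n^k)$ edges contain a weak pair, so all but $o(n)$ vertices $v$ lie in $o(n^k)$ of them. For such $v$, the set $G_i(v)$ spans at least $D_i-o(n^k)$ cliques of order $k$. By the Kruskal--Katona theorem, $\binom xk$ such cliques cover at least $\binom x2$ pairs. This gives (ii).
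\end{proof}

For each vertex $u$, fix a linear order $<_u$ on $V$. We choose a \emph{list} $N_i(u)\subseteq F_i(u)$ of size $a+1=\lceil i/2\rceil$, where $a=\lfloor(i-1)/2\rfloor$. Take strong neighbours first, then other neighbours of codegree at least two, and then neighbours of codegree one. There are enough of them, since $u$ has degree greater than $\binom ak$.

For $i>2r$ we also require that a neighbour of codegree one is taken only if it is the $<_u$-first such neighbour in its edge. This is possible. Suppose only $a'\le a$ neighbours have codegree at least two. Since $a>k$, at least $\binom ak+1-\binom{a'}k\ge a+1-a'$ edges at $u$ contain a neighbour of codegree one, and their first such neighbours are distinct.

For each weak $x\in N_i(u)$ choose two edges of $H_i$ containing $ux$, or the only one. Let $\cW_i(u)$ be the family of chosen edges. A \emph{list pair} of colour $i$ has a tail $u$ and a head in $N_i(u)$, and its \emph{supply} is $\cW_i(u)$. A \emph{fixed pair} comes with a specified representative, which forms its supply.

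\begin{lemma}\label{lem:lift}
Consider a rainbow Hamilton cycle of the shadows in which every weak pair is fixed or is a list pair. Suppose that two weak pairs have disjoint supplies unless they are list pairs with a common tail $u$. In that case, suppose that at most one has colour at most $2r$, and that the head of such a pair is first in $<_u$. Then $\mathcal H$ has a rainbow Berge Hamilton cycle.
\end{lemma}
\begin{proof}
Consider weak list pairs $ux,ux'$ of colours $i,j$, with tail $u$ and $x<_ux'$. Then $j>2r$. They have distinct representatives in their supplies unless both have codegree one and lie in the same edge $h$. In that case the choice of $x'$ shows that $ux$ has codegree at least two in $H_j$, so $x\in N_j(u)$. Interchange the two colours. Now $h$ represents $ux'$ in colour $i$, while in colour $j$ the pair $ux$ is strong or has a representative in $\cW_j(u)\setminus\{h\}$.

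So the weak pairs have distinct representatives. Represent the strong pairs greedily. For $r\ge4$ each has at least $n$ options. For $r=3$, only the representatives of its two neighbouring pairs can contain it.
\end{proof}

\subsection{Three matching lemmas}

Aharoni and Haxell~\cite{AH} proved that $3$-graphs $\mathcal A_j$ have pairwise disjoint edges, one from each, if for every nonempty index set $I$ the union $\bigcup_{j\in I}\mathcal A_j$ has a matching of size greater than $3(|I|-1)$.

\begin{lemma}\label{lem:cover}
Let each colour $j$ in a set $J$ have a \emph{pool} $P_j\subseteq Y$. There are $J_0\subseteq J$ and $C\subseteq Y$ with $|C|\le5r|J|$ such that the following hold.
\begin{enumerate}
\item[(i)] If $j\in J_0$ and $u\in P_j\setminus C$, every edge of $H_j$ through $u$ lies in $X\cup C\cup\{u\}$.
\item[(ii)] For any set $Z_0$ of at most $2r$ vertices, the colours $j\in J\setminus J_0$ have disjoint fixed pairs in $Y\setminus(C\cup Z_0)$ with distinct representatives, the pair of colour $j$ meeting $P_j$.
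\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal A_j$ consist of the triples $\{u,v,h\}$ with $u\in P_j$, $v\in Y\setminus\{u\}$ and $u,v\in h\in H_j$. Choose $J_0$ maximal such that some $C\subseteq Y$ with $|C|\le5r|J_0|$ meets all triples of its colours. This gives (i).

Let $I\subseteq J\setminus J_0$ be nonempty, and take a maximal matching among its triples that avoid $C\cup Z_0$. If it had at most $3|I|$ members, we could add to $C$ the vertices of $Y$ lying in $Z_0$ or in one of their edges $h$, and add $I$ to $J_0$. So the Aharoni--Haxell theorem gives (ii).
\end{proof}

We use a special case of a theorem of Ehard, Glock and Joos~\cite[Theorem~1.2]{EGJ}. Let $\Delta\to\infty$, and consider a $3$-graph with $\Delta^{O(1)}$ edges, degrees at most $\Delta$ and codegrees at most $\Delta^{1/2}$. Given $\Delta^{O(1)}$ sets $\mathcal A$ of at least $\Delta^{3/2}$ edges each, some matching contains $(1+o(1))|\mathcal A|/\Delta$ edges from each of them.

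\begin{lemma}\label{lem:round}
Let $w$ be a nonnegative weighting of the triples of a set of size $O(n)$. Suppose each point lies in total weight at most $1+o(1)$, and each pair in total weight at most $n^{-1/2}$. Given $n^{O(1)}$ families $\mathcal A$ of triples, some matching of triples of positive weight has at least $w(\mathcal A)-o(n)$ members in each.
\end{lemma}
\begin{proof}
Keep each triple $e$ with probability $\sqrt n\,w(e)$. Apply the theorem above, with $\Delta=(1+o(1))\sqrt n$, to the families of weight at least $n/\log n$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $0<\theta<1$ and let $J$ be a finite set of positive integers. For $j\in J$, let $I_j\subseteq U_j$ be finite sets with $\theta|I_j|+(1-\theta)|U_j|\ge j$. Suppose at least $b$ of the sets $I_j$ have size at least $b$. Then there are distinct $x_j\in U_j$ with $x_j\in I_j$ for at least $\theta b$ indices.
\end{lemma}
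\begin{proof}
Distinct choices exist because $|U_j|\ge j$. By integral duality for bipartite matchings, the largest possible number of indices with $x_j\in I_j$ equals
\[
 \sum_xy_x+\sum_{j\in J}\max_{x\in U_j}(\mathbf 1_{x\in I_j}-y_x)
\]
for some integers $y_x\ge0$. Put $S_l=\{x:y_x\ge l\}$, and let $n_l$ count the $j$ with $I_j\subseteq S_l$ and $U_j\subseteq S_{l-1}$. The expression is $|J|+\sum_{l\ge1}(|S_l|-n_l)$. For $l\ge2$ the hypothesis gives $n_l\le\theta|S_l|+(1-\theta)|S_{l-1}|$. The expression is therefore at least $|J|-n_1+\theta|S_1|$. Finally, either $|S_1|\ge b$ or $|J|-n_1\ge b$.
\end{proof}

\subsection{Splitting the colours}\label{sec:split}

Choose $\zeta=o(1)$, with $\zeta\ge1/\log n$, so that $\delta(G_i)\ge i/2-\zeta n$ for all $i$ and all but $\zeta n$ colours $i\le2|X|$ satisfy $e(G_i-X)\le\zeta^3n^2$. Call these colours \emph{tame}, and put $Q=\lceil6\zeta n\rceil$. Each list has at most $Q/2$ weak members. If $i$ is tame, then
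\begin{equation}\label{eq:tame}
 |N_i(u)\cap Y|\le Q/2\quad\text{for all but $\zeta n$ vertices }u\in Y .
\end{equation}

Given thresholds $\theta_i\in\{\gamma,\delta,1/10\}$, we \emph{split along $X$} by treating the colours in increasing order. Suppose $s-1$ colours before $i$ have been declared inner. Call $u\in Y$ \emph{bad} for $i$ if $2|N_i(u)\cap X|<s$. If at most $\theta_in$ vertices are bad, then $i$ is \emph{inner}, with \emph{position} $s(i)=s$. Otherwise $i$ is \emph{outer}. If $u$ is bad for the $q$th outer colour $i$, then
\begin{equation}\label{eq:outer}
 2|N_i(u)\cap Y|\ge i-(s-1)=q .
\end{equation}
There are at most $2|X|$ inner colours. By \eqref{eq:tame}, a tame colour preceded by $Q$ outer colours is inner. So all but $o(n)$ colours $i\le2|X|$ are inner.

We will apply Lemma~\ref{lem:cover} to outer colours, with pools of bad vertices. If the colours of $J_0$ have distinct tails in their pools outside $C$, then \eqref{eq:outer} lets us choose their heads greedily in $C$, using each vertex at most twice.

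To separate the supplies of the inner colours, let $Z$ consist of $C$ and the vertices of $Y$ in representatives of fixed pairs. Go through the inner colours in order. If $H_i$ has an edge with two vertices in $Y\setminus Z$, make these a fixed pair of colour $i$, called a \emph{shortcut}, and add the vertices of that edge in $Y$ to $Z$. Stop if $2Q$ shortcuts have been made.

Shortcut colours cease to be inner, and the remaining inner colours are renumbered. For these, let $L_i(u)=N_i(u)\cap X$, with the weak members deleted if $i$ comes after the stop. Call $u\in Y\setminus Z$ \emph{good} for $i$ if it was not bad. Then
\begin{equation}\label{eq:inner}
 2|L_i(u)|\ge s(i)\quad\text{for every good }u .
\end{equation}

Suppose a weak list pair has its tail $u$ in $Y\setminus Z$, and either its head lies in $L_i(u)$ or its colour $i$ lies in $J_0$ with $u\in P_i$. By construction,
\begin{equation}\label{eq:private}
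 \text{every edge of $H_i$ through $u$ lies in }X\cup Z\cup\{u\}.
\end{equation}
The fixed representatives are distinct and lie in $X\cup Z$. So, among all these pairs, supplies meet only at a common tail.

\section{Long forests outside a barrier}\label{sec:long}

In this section $\xi<1/2$. Put $N=n-2|X|\le|Y|$ and $G^q=G_{2|X|+q}[Y]$ for $1\le q\le N$. Then $\delta(G^q)\ge q/2-\zeta n$. A \emph{weighting} gives each edge of each $G^q$ a weight between $0$ and $n^{-2+o(1)}$. The \emph{load} of a vertex is the total weight at it. The value of a function on a set of vertices means the sum of its values.

\begin{lemma}\label{lem:frac}
For every small $a>0$ there is $\theta>0$ with the following property. Let $w_1,\ldots,w_N\in[0,1]$ and $f\colon Y\to[0,2]$ satisfy
\[
 \sum_q(1-w_q)\le\theta n,\qquad f(Y)\ge2|Y|-\theta n,\qquad f(Y)\ge2\sum_qw_q ,
\]
and $f(S)\ge\sum_{q\le2|S|}w_q$ whenever $|S|\le an$. Then some weighting has loads at most $f$, weight at most $w_q$ on each $G^q$, and total weight $\sum_qw_q-o(n)$.
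\end{lemma}
\begin{proof}
There is $\theta_0\ll a$ such that every $S\subseteq Y$ with $an/2\le|S|\le N/2$ has at least $2\theta_0n$ indices $q\le2|S|$ with $e(G^q-S)\ge2\theta_0n^2$. Otherwise sets $X\cup S$ would form a barrier contradicting the choice of $\xi$. Take $\theta\ll\theta_0$, and reset $w_q=0$ for $q\le4\zeta n$.

It suffices to give $G^q$ weight exactly $w_q$ so that the loads exceed $f$ by $o(n)$ in total, since the excess can be deleted. By the minimax theorem, it is enough to find, for each $y\colon Y\to[0,1]$, such a weighting whose load $\ell$ satisfies $\sum_vy(v)(\ell(v)-f(v))\le o(n)$. Order $Y$ by decreasing $y$, and let $S_m$ be the first $m$ vertices. We will ensure that $\ell(S_m)\le f(S_m)+o(n)$ for all $m$.

First distribute $w_q$ as follows. Choose a tail uniformly among the last $N/4$ vertices, and a head uniformly among its at least $\zeta n$ neighbours outside $S_{q/2-2\zeta n}$. For $m\le|Y|-N/4$, such a pair has at most one end in $S_m$, and none if $q>2m+4\zeta n$. Hence
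\begin{equation}\label{eq:basic}
 \ell(S_m)\le\sum_{q\le2m}w_q+o(n).
\end{equation}

Take an arithmetic progression $m_0,\ldots,m_{t+1}$ with difference $\theta_0n$, where $an/2\le m_0\le an$ and $m_t=N/2$. For $0\le l\le t$, choose $\theta_0n$ indices $q\le2m_l$ with $w_q\ge1/2$ and $e(G^q-S_{m_{l+1}})\ge\theta_0n^2$. For each of them, move weight $\omega_l=3^{l-t-3}$ from the first distribution to the uniform distribution on these edges.

Step $l$ does not raise the bound \eqref{eq:basic} for $m<m_l$. It lowers the bound by $\omega_l\theta_0n$ for $m_l\le m\le m_{l+1}$, and raises it by at most that amount for larger $m$. So for $m<m_0$ the hypothesis on small sets applies. For $m_0\le m\le m_{t+1}$ the net gain is at least $\omega_0\theta_0n/2$, whence $\ell(S_m)\le2m-\theta n\le f(S_m)$. For $m_{t+1}<m\le|Y|-N/4$ we have $\ell(S_m)\le N+\theta_0n\le f(S_m)$. Finally, each of the last $N/4$ vertices has load at least $2$, so larger $m$ are covered by $\ell(Y)\le f(Y)$.
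\end{proof}

Split along $X$, with $\theta_i=\delta$ for $i\le2|X|$ and $\theta_i=1/10$ otherwise. Let $J$ be the set of outer colours up to $2|X|+\gamma n$, and let $B$ be the set of the last $\beta n$ outer colours.

\begin{proposition}\label{prop:long}
There is $X^+\subseteq Y$ with $|X^+|\le4\alpha n$ and the following property. Let $Y'\subseteq Y\setminus X^+$ and $B_0\subseteq B$ satisfy $|Y'|\ge0.9|Y|$ and $|X|+|B_0|\ge\tau|Y'|+\rho n$. Let $R$ contain each vertex of $Y'$ independently with probability $\tau$. With high probability, the following holds.

Let $T_1$ be a forest on $Y$ whose colours are those of $J$ and $o(n)$ colours that are not outer. Suppose all but $o(n)$ of its pairs have an end in $R$ that is a leaf of $T_1$. Let $A$ be a set of $o(n)$ vertices. Then some forest $T$ on $Y$ uses exactly the colours of $T_1$ and the outer colours outside $B_0$, and satisfies:
\begin{enumerate}
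\item[(i)] each pair of $T$ is strong or belongs to $T_1$, and $T,T_1$ have the same pairs meeting $A$;
\item[(ii)] all but $O(\gamma n)$ vertices of $R$ are isolated in $T$;
\item[(iii)] if $X=\varnothing$, then for every colour $c$ and vertex $v$, the number of $j\in B\setminus B_0$ whose pair joins $G_c(v)$ to $G_j(v)$ is at least
\[
 \sum_{j\in B\setminus B_0}\bigl(e_j(G_c(v),G_j(v))/n^2-8\alpha\bigr)-O(\gamma n).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{A fractional forest.} Only outer colours receive weight. Apply Lemma~\ref{lem:frac} with $a=\kappa$ and $f=2-\rho$, taking $w_q=1$ for $\rho\kappa n<q\le N-\rho n$ and $w_q=0$ otherwise. Let $\phi$ be the part of the weighting with $q\le2\alpha n$, let $\ell$ be its load, and put $X^+=\{v:\ell(v)>1\}$.

For each $j\in B\setminus B_0$, spread weight one evenly over $G_j[Y\setminus X^+]$. The resulting load $g$ is $O(\beta)$ and vanishes on $X^+$. Put $p_v=1-\tau\mathbf 1_{v\in Y'}-\lambda\rho/2$ and
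\[
 f(v)=2p_v-g(v)-\lambda\ell(v)\ge2-2\lambda .
\]
Apply Lemma~\ref{lem:frac} to this $f$ with $a=\alpha$. Take $w_q=1-\lambda$ for $q\le2\alpha n$, weight zero on $B$, and weight one on the other outer colours. The condition $f(Y)\ge2\sum w_q$ follows from the assumption on $B_0$.

Add this weighting, $\lambda\phi$ and the weights on $B\setminus B_0$. The sum $w$ has loads at most $2p_v$. Each outer colour outside $B_0$ has weight at most one, and the total shortfall is at most $\lambda\rho\kappa n+o(n)$.

\emph{Rounding.} Let $b=\lceil\log n\rceil$. Independently put each $v\in Y$ in $R$ as above, in a set $R_0$ with probability $\lambda\rho/2$, and otherwise in a uniformly random class from $\mathbb Z_b$. If the class of $v$ follows that of $u$, give the triple $\{i,u^+,v^-\}$ weight $b\,w_i(uv)/(2p_up_v)$. Here $u^\pm$ are the slots of $u$, and $w_i(uv)$ is the weight of $uv$ in colour $i$.

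Every slot and colour lies in weight at most $1+o(1)$. Each family of coloured pairs counted in (iii) keeps its weight up to $o(n)$, as does the family of all pairs. Lemma~\ref{lem:round} gives a union of paths and cycles, and every cycle has length at least $b$. Delete one pair from each cycle. The resulting forest $T_0$ avoids $R\cup R_0$, satisfies (iii), and misses at most $2\lambda\rho\kappa n$ outer colours outside $B_0$.

\emph{The missing colours.} Call a pair of $T_1$ permanent if it meets $A$, has no leaf in $R$, or has a colour that is not outer. Delete the $o(n)$ pairs of $T_0$ that meet $A$ or share a vertex or colour with a permanent pair. Then add the permanent pairs.

While a colour of $J$ is missing, add its pair from $T_1$. If a vertex now has degree three, delete a pair of $T_0$ there. The added pair is pendant, so no cycle arises. The process takes $O(\gamma n)$ steps. The number of missing colours never increases, and it decreases whenever $R_0$ is touched. So at the end at most $3\lambda\rho\kappa n$ colours are missing, and at most that many vertices of $R_0$ have been touched.

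Each missing colour exceeds $2|X|+\gamma n$. In it, every vertex has at least $\lambda\rho\gamma n/7$ strong neighbours in $R_0$. Since $\kappa\ll\gamma$, we can place these colours on new vertices, between $R\setminus A$ and $R_0\setminus A$.
\end{proof}

\section{Systems with \texorpdfstring{$\xi=0$}{xi=0}}\label{sec:zero}

\begin{proposition}\label{prop:zero}
We have $\xi\ne0$.
\end{proposition}
\begin{proof}
Suppose $\xi=0$. Then $X=\varnothing$, all colours are outer, and $\delta(G_j)\ge(1/2-\beta)n$ for $j\in B$. Say that a set $S$ \emph{separates} $j$ if $\bigl||S|-n/2\bigr|\le\eps n$ and $e_j(S,V\setminus S)\le\eps n^2$. For $j\in B$ and $|S|,|S'|\ge(1/2-\beta)n$,
\begin{equation}\label{eq:dich}
 e_j(S,S')<\eps^3n^2\quad\Longrightarrow\quad S\text{ separates }j\ \text{ or }\ |S\triangle S'|\le\eps n .
\end{equation}
Indeed, the first alternative holds if $|S\cap S'|\le\eps n/2$. Otherwise some vertex of $S\cap S'$ has at most $4\eps^2n$ neighbours in $S\cup S'$. Then $|S\cup S'|\le(1/2+5\eps^2)n$, which gives the second.

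We apply Proposition~\ref{prop:long} with $|B_0|=\tau|Y'|+\gamma n$, and Lemma~\ref{lem:cover} to $J$ with all pools equal to $R$. The forest $T$ has $|B_0|$ paths. Only $O(\gamma n)$ of them, the \emph{main} paths, are not isolated vertices of $R$. We will join the main paths into a cycle through $R$, using colours of $B_0$. Equally many colours and vertices of $R$ then remain.

Call $c\in B_0$ and $v\in R$ \emph{compatible} if $e_j(G_c(v),G_j(v))\ge\eps^3n^2$ for at least a third of the $j\in B$. By Proposition~\ref{prop:long}(iii), the cycle then has at least $\eps^3\beta n/4>|R|$ pairs $xx'$, of colour $j$ say, with $x\in G_c(v)$ and $x'\in G_j(v)$. Any of them can be replaced by $xv,vx'$ in colours $c,j$. So a compatible matching of the remaining colours and vertices yields a Hamilton cycle. Its weak pairs will be fixed pairs with distinct representatives, so Lemma~\ref{lem:lift} gives a contradiction.

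\smallskip\noindent\emph{Case 1: no set separates half of the colours in $B$.}
Let $Y'$ consist of the vertices outside $X^+$ that satisfy Lemma~\ref{lem:strong}(ii) in at least $0.99|B|$ colours of $B$. Choose $B_0\subseteq B$ at random. Form $T_1$ from the pairs of Lemma~\ref{lem:cover}(ii), together with new tails in $R\setminus Z$ and greedy heads for $J_0$. By Lemma~\ref{lem:cover}(i), we can fix distinct representatives for these pairs.

By \eqref{eq:dich} and Lemma~\ref{lem:strong}(ii), all $c,v$ are compatible. To join two ends $x,y$, take unused colours $c,c'\in B_0$. If $|G_c(x)\cap G_{c'}(y)|\ge n/4$, use a common neighbour in $R$. Otherwise \eqref{eq:dich} gives $e_j(G_c(x),G_{c'}(y))\ge\eps^3n^2$ for a third of the $j\in B_0$, and we use a path through $R$ in colours $c,j,c'$.

\smallskip\noindent\emph{Case 2: a set $S$ separates all colours in a set $B'\subseteq B$ with $|B'|\ge|B|/2$.}
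For $j\in B'$, the graph $G_j$ misses at most $2\eps n^2$ pairs within the \emph{sides} $S$ and $V\setminus S$. Call a vertex \emph{regular} in $j$ if it has $0.4n$ neighbours on its own side. At most $25\eps n$ vertices are not. Let $Y'$ consist of the vertices outside $X^+$ that are regular in at least $0.9|B'|$ colours of $B'$. Let $B_0$ consist of $n-1$, $n$ and a random subset of $B'$. Label each vertex by a side in which it has $n/5$ neighbours for at least half of the $j\in B'$, using its own side if possible.

Two ends with the same label can be joined by a path of length three through $R$, in unused colours of $B'$. Also $c\in B_0\cap B'$ and $v\in R$ are compatible whenever $v$ is regular in $c$. Each remaining colour is thus compatible with more than half of the remaining vertices, and conversely, so the compatible matching exists. Call a pair or path \emph{mixed} if its ends have different labels. It remains to place $n-1$ and $n$ so that the number of mixed paths is even and positive.

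\emph{Two mixed pairs.} We find disjoint mixed pairs $y_1z_1,y_2z_2$ with $y_1,y_2\notin C$ and distinct representatives $h_1\in H_{n-1}$, $h_2\in H_n$. Take $y_1\notin C$ in the smaller label class. That class has at most $\lfloor n/2\rfloor$ vertices, so an edge $h_1$ at $y_1$ leaves it, giving $z_1$. After $z_1$ is deleted, the smaller class has at most $\lfloor(n-1)/2\rfloor$ vertices. Hence each $y_2\notin C\cup h_1$ in it has a mixed pair $y_2z_2\in F_n$ with $z_2\ne z_1$. We are done unless $z_2=y_1$ for every such $y_2$. In that case keep this vertex as $z_2$, choose $y_1,z_1,h_1$ again with a different $y_1$, and then choose $y_2$ outside the new $h_1$ as well.

\emph{Two switches.} Use Lemma~\ref{lem:cover}(ii) with $Z_0=h_1\cup h_2$. Give each $j\in J_0$ two new possible tails $u_j,u_j'\in R\setminus(Z\cup Z_0)$ with different labels. The sets $F_j(u_j)$ and $F_j(u_j')$ lie in $C$ and have size at least $\max\{2,j/2\}$. Let $U_j$ be their union. We choose a head in each $U_j$, using no vertex more than twice. A \emph{switch} is either the head of a colour $j$ that lies in $F_j(u_j)\cap F_j(u_j')$, or a vertex $z_1$ or $z_2$ with a free slot. We claim that two distinct vertices can be made switches.

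For nonempty $W\subseteq C$, put $J(W)=\{j:U_j\subseteq W\}$. Then $|J(W)|\le2|W|$. If always $|J(W)|\le2|W|-2$, Hall's theorem lets us leave a slot free at both $z_1$ and $z_2$. If $|J(W)|=2|W|$ for some $W$, take such a $W$ minimal and choose any heads. Otherwise take $W$ with $|J(W)|=2|W|-1$, and use Hall's theorem to leave a slot free at $z_1$.

Every $j\in J(W)$ with $j\ge2|W|-1$ has $F_j(u_j)=F_j(u_j')=W$. So we have two such colours, or one such colour and the free slot at $z_1$. The claim follows unless both lie at one vertex $w\in W$. By the choice of $W$, one of the other $2|W|-2$ colours $j'$ of $J(W)$ then has $w\in U_{j'}$. Exchange its head with that of a colour at $w$. This proves the claim.

Form $T_1$ from these choices. Let $A$ contain $y_1,y_2$, the two switches and the possible tails of the colours at them. The switches lie on different paths of $T$. We can decide for each of these paths whether it is mixed, by changing a tail or by adding $y_iz_i$.

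If $y_iz_i$ is not added, place its colour on a strong pair of isolated vertices of $R$ with equal labels. Such a pair exists: by Lemma~\ref{lem:strong}(ii) this colour has at least $n^3/25$ strong triangles, and hence at least $n^2/25$ strong pairs that are not mixed. Making one or both of the two paths mixed now gives an even positive total.
\end{proof}

\section{Filling a barrier}\label{sec:fill}

From now on $\xi>0$. Let $X'\subseteq X$ with $|X'|\ge\xi n/2$. Let $\Lambda\subseteq R\subseteq Y$ with $\tau n/3\le|R|\le2\tau n$ and $|\Lambda|\le\delta n$. A \emph{schedule} consists of a forest $T$ on $V$ and positions $1,\ldots,m$, where $2|X'|-\delta n\le m\le2|X'|$. At most $2r$ pairs of $T$ meet $X'$. Each has one end there, and they take the first positions. Every other position $s$ is vacant or carries its own unplaced colour. In the latter case it is of one of two kinds, and lists consist of shadow neighbours in that colour.
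\begin{itemize}
\item A \emph{prescribed} position has $s\le|X'|/2$. A free slot of a tail $u\notin X'$ is set aside for it, and it has a list $L^s(u)\subseteq X'$ with $2|L^s(u)|>s$.
\item For a \emph{flexible} position, all but $O(\delta n)$ vertices $u\notin X'$ are good. Each good vertex has a list $L^s(u)\subseteq X'$ with $2|L^s(u)|\ge s$.
\end{itemize}
We require that all but $O(\sqrt\delta n)$ positions are flexible, that all but $O(\sqrt\delta n)$ vertices of $R$ are isolated, and that there are $m+O(\sqrt\delta n)$ free slots outside $X'$.

A flexible colour is left \emph{open} if it has a head $x$ but no tail yet. We regard it as a pendant pair at $x$ with a dummy end. The good vertices $u$ with $x\in L^s(u)$ are \emph{admissible} for it. A vertex is \emph{typical} if it is admissible for at least $99\%$ of the open colours.

\begin{proposition}\label{prop:fill}
Let a schedule and $n^{O(1)}$ subsets of $V$ be given. The scheduled colours can be placed, with prescribed or good tails and with heads from the lists, except that $p=\lceil\eta^2n\rceil$ of them are left open. Moreover:
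\begin{enumerate}
\item[(i)] for each open colour, all but $\eps|R|$ vertices of $R$ are admissible;
\item[(ii)] there is a set $R'\subseteq R$ of $p/2-O(\sqrt\delta n)$ isolated typical vertices such that each given set, and each admissible set, has densities in $R'$ and $R$ differing by at most $\sqrt\eps$;
\item[(iii)] only $O(\delta n)$ atypical vertices outside $X'$ have a free slot, and each of them fails to be good for at least $\sqrt\delta n$ flexible positions;
\item[(iv)] no flexible colour has a typical vertex of $\Lambda$ as its tail.
\end{enumerate}
\end{proposition}
\begin{proof}
We fill the positions in order. A member of a list is \emph{available} if it is unsaturated and is not on the path of the tail. Suppose that $h$ vertices of $X'$ have degree one when we reach position $s$. At most $(s-1-h)/2$ vertices of $X'$ are saturated. So a flexible list has at least $(1+h)/2$ unsaturated members, and a prescribed list at least $(2+h)/2$. Hence a prescribed tail always has an available head. So does a good tail, except possibly for one vertex when $h=1$.

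Put $q=\pi n$, and in the next two steps trim each flexible list to size $\lceil s/2\rceil$. Call $x\in X'$ \emph{universal} for $s$ if all but $\eps|R|$ vertices $u\in R$ are good and have $x\in L^s(u)$.

\emph{Finding universal slots.} We claim that the first $s_0$ positions can be filled, for some $|X'|/2\le s_0\le m-\beta n$, using at most $2\pi n$ flexible tails in $R$, so that
\begin{equation}\label{eq:universal}
 \text{$\eta n$ of the next $q$ positions each have $\eta n$ free slots at universal vertices.}
\end{equation}
Up to position $m-\beta n$ there is always a good tail outside $R$ with an available head and a free slot that is not set aside. Use such tails for the flexible positions up to $|X'|/2$. At each later flexible position $s$, let $R_s$ be the set of good isolated vertices of $R\setminus\Lambda$. With probability $\pi$, draw a uniform vertex of $R$ and use it if it lies in $R_s$. Otherwise use a tail outside $R$ as before. With high probability $|R\setminus R_s|\le\eps|R|/4$ throughout. Choose the head uniformly among the available ones, with one restriction.

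After position $|X'|/2+q$, at least $|X'|/3$ vertices of $X'$ are untouched. A list at a position beyond $m-\beta n$ misses at most $\beta n$ vertices of $X'$, so at most $2\beta n/\eps$ vertices are not universal there. By averaging, choose a set $D$ of $\eta n$ untouched vertices such that half of $D$ is universal for each of $q/2$ positions in $(m-\beta n,m-\beta n+q]$. From then on choose heads outside $D$. If we complete position $m-\beta n$, then \eqref{eq:universal} holds.

Otherwise we halt at a position $i$ whose list $S$ has no available member outside $D$. All but one vertex of $S\setminus D$ is saturated, so at most $3\eta n$ earlier heads lie outside $S$. At a flexible position $s\in(i-q,i)$, the conditional probability of a head outside $S$ was therefore at least $\pi(a_s-3\eta n)/n$, where
\[
 a_s=\frac1{|R|}\sum_{u\in R_s}|L^s(u)\setminus S| .
\]
By Azuma's inequality, applied to all lists $S$ and all intervals, we may assume that these probabilities sum to at most $4\eta n$. So $a_s\le\sqrt\eta n$ for at least half of the $s\in(i-\eps q/10,i)$.

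For these $s$, we have $|S\setminus L^s(u)|\le|L^s(u)\setminus S|+\eps q/20+1$. A vertex that is not universal is missed by at least $\eps|R|/2$ lists with $u\in R_s$. Hence $S$ has at most $q/8$ such vertices. After position $s_0=i-q$, the set $S$ had at least $q$ free slots. Returning to that moment gives \eqref{eq:universal}.

\emph{The open colours.} For a flexible position $s=s_0+j$ with $j\le q$, let $I_j$ be the set of free slots at its universal vertices. Every list at $s$ has at least $j$ free slots. Choose a new good isolated tail in $R\setminus\Lambda$. By averaging, choose a second one whose list misses an $\eps/2$ fraction of the free slots of the first list outside $I_j$. Let $U_j$ consist of $I_j$ and the free slots of both lists. Then
\[
 |U_j|\ge j+\tfrac\eps2\max\{0,j-|I_j|\},
\]
so Lemma~\ref{lem:dual} applies with $\theta=\eps/3$ and $b=\eta n$. It gives distinct slots for these positions, at least $p$ of them universal. Leave $p$ such colours open. Give each other colour one of its two tails, or a new admissible isolated tail in $R\setminus\Lambda$. All these pairs are pendant, and (i) holds.

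\emph{The remaining positions.} At most $100\eps|R|$ vertices of $R$ are atypical. Choose at random a set $R'$ of $\lceil p/2\rceil$ isolated typical vertices of $R\setminus\Lambda$. At each remaining position use a good unsaturated tail with an available head. Take an atypical one if possible, then one outside $R'\cup\Lambda$, and otherwise one in $R'$.

The number of free slots outside $X'$ is always the number of remaining positions plus $p+O(\sqrt\delta n)$. So $R'$ is used only $O(\sqrt\delta n)$ times. Deleting the used vertices from $R'$ gives (ii), and (iv) is clear.

At the start of this step the typical vertices have at least $|R|$ free slots. So at least $|R|/2$ positions remain when an atypical tail is first unavailable, and only $O(\delta n)$ atypical slots are free at that time. In every second placement $h$ is even, so every good tail has an available head. An atypical vertex that stays unsaturated therefore fails to be good for at least $|R|/5$ positions. This proves (iii).
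\end{proof}

\begin{lemma}\label{lem:close}
Suppose the forest of Proposition~\ref{prop:fill} is changed in $O(\sqrt\delta n)$ pairs, keeping the open colours, so that all other colours are placed and every free slot lies at a typical vertex. Then the open colours have admissible tails that complete a Hamilton cycle.
\end{lemma}
\begin{proof}
There are $p$ open ends and exactly $p$ free slots. So equally many paths have two open ends and none. We can therefore arrange the paths cyclically with each open end next to a free slot. Choose such an arrangement with as few inadmissible junctions as possible, and suppose an open end $e$ is followed by an inadmissible vertex $u$.

At least $0.49p$ vertices $u'\in R'$ are still isolated, and each is followed by an open end $e'$. For all but $0.02p$ of them, $u'$ is admissible for $e$ and $u$ is admissible for $e'$. Reversing the segment from $u$ to $u'$ improves the arrangement, a contradiction.
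\end{proof}

\begin{proposition}\label{prop:middle}
We do not have $0<\xi<1/2$.
\end{proposition}
\begin{proof}
Suppose otherwise. Use Proposition~\ref{prop:long} with $Y'=Y\setminus X^+$, $|B_0|=\sqrt\delta n$ and $A=\varnothing$. Apply Lemma~\ref{lem:cover} to $J$. The pool of $j$ is its set of bad vertices, intersected with $R$ if $j>2|X|$. Each pool has at least $\delta n$ vertices.

Make the shortcuts of Section~\ref{sec:split}, so that $|Z|=O(\gamma n)$. Give the colours of $J_0$ distinct tails in their pools outside $Z$, and greedy heads. These pairs and the fixed pairs form $T_1$. We obtain a forest $T$ in which only $B_0$ and the inner colours are unplaced.

Place the inner colours up to $2r$, using good isolated tails. Declare the tails of all colours up to $2r$ not good for any further colour. Make the other inner colours up to $2|X|$ flexible. By \eqref{eq:inner} this is a schedule with $X'=X$ and $\Lambda=\varnothing$. Apply Proposition~\ref{prop:fill}, with all strong neighbourhoods and all sets of good vertices as the given sets. Then place the $o(n)$ remaining inner colours in order, with good tails in $R'$.

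Now $O(\delta n)$ free slots lie in $X$ or at atypical vertices. In each colour of $B_0$, every vertex has at least $(1/2-\xi-\beta)n$ strong neighbours in $Y$, and hence at least $\eps|R'|$ in $R'$. Join each of these slots to a new vertex of $R'$, using colours of $B_0$. Place the rest of $B_0$ on disjoint strong pairs of new vertices of $R'$. Lemma~\ref{lem:close} completes a Hamilton cycle. By \eqref{eq:private}, Lemma~\ref{lem:lift} applies, a contradiction.
\end{proof}

\section{Systems with \texorpdfstring{$\xi=1/2$}{xi=1/2}}\label{sec:half}

Here almost all colours are inner, and there need not be any spare colours. So exceptional vertices must be attached before the greedy procedure starts. We also shrink $X$, so that any slot left free in it can be filled at the end.

\subsection{Two splittings}

Call a colour \emph{early} if it is at most $n/20$, and let $B$ now be the set of the last $\kappa n$ colours. Put $\theta_i=\gamma$ for early colours, $\theta_i=1/10$ on $B$, and $\theta_i=\delta$ otherwise. Split along $X$, and apply Lemma~\ref{lem:cover} to the $o(n)$ outer colours, with their bad vertices as pools.

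We make the first shortcut before choosing the pairs of Lemma~\ref{lem:cover}(ii). It uses the first inner colour, if any, that has an edge with two vertices in $Y\setminus C$, and this edge serves as $Z_0$. Then choose those pairs and the further shortcuts as in Section~\ref{sec:split}. Add to $Z$ every $u\in Y$ with $|N_i(u)\cap Y|>Q/2$ for more than $\sqrt\zeta n$ colours $i\le n/5$. By \eqref{eq:tame}, $|Z|=o(n)$.

Choose an interval $W\subseteq[n/10,n/5]$ of $n/30$ colours that contains neither the first nor the $2Q$th shortcut. Put $\sigma_0=Q$ if $2Q$ shortcuts precede $W$, put $\sigma_0=0$ if none does, and put $\sigma_0=1$ otherwise. For an inner colour $c\in W$,
\begin{equation}\label{eq:window}
 \text{no edge of $H_c$ has two vertices in }
 \begin{cases}Y\setminus C,&\text{if }\sigma_0=0,\\ Y\setminus Z,&\text{if }\sigma_0=1.\end{cases}
\end{equation}
Insert $\sigma_0$ vacant positions just before those of $W$. Inequality \eqref{eq:inner} remains true.

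Let $X'$ consist of the $x\in X$ for which
\begin{equation}\label{eq:popular}
 |Y\setminus G_j(x)|\le\eps n\quad\text{for all but $\eps|B|$ colours }j\in B ,
\end{equation}
and put $M=X\setminus X'$. A tame colour of $B$ misses at most $\kappa n^2$ pairs between $X$ and $Y$, so $|M|\le\sqrt\kappa n$.

Split the inner colours a second time, along $X'$. Use the lists $L_i(u)$ of good vertices and the same thresholds, and count vacant positions as inner. Call the colours that become outer \emph{middle} colours. As in \eqref{eq:outer}, a newly bad vertex $u$ for the $q$th middle colour $i$ has $2|L_i(u)\cap M|\ge q$.

From now on \emph{inner}, \emph{good} and $s(i)$ refer to the second splitting, in which a good vertex must have passed both tests. \emph{Outer} still refers to the first. There are at most $2|X'|$ inner and at most $2|M|$ middle colours, and $2|X|-o(n)$ in total. So there are $2|M|-o(n)$ middle colours and $2|X'|-d_0$ inner colours, where $0\le d_0=o(n)$.

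\subsection{A first forest}

Let $K$ be a large constant depending only on $r$. Call a colour $c$ in the middle third of $W$ \emph{eligible} if $c\equiv1\pmod{2K}$ and all colours in $[c-K,c+K]$ are inner. There are at least $n/(200K)$ eligible colours. Let $c^*$ be the last one. Put $S=Z\cup M$, and allot the first $4|S|$ eligible colours to the vertices of $S$, four to each.

If $c$ is allotted to $v$, let $\cE(v,c)$ consist of $\cW_c(v)$ and, if there is one, an \emph{extra} edge of $H_c$ containing $v$ and a vertex of $Y\setminus Z$. Let $Z^*$ be the set of vertices of $Y$ in these edges. By Lemma~\ref{lem:strong}(i), $|Z^*|=O(|S|)$.

We also choose $Z^\circ\subseteq Y\setminus Z$ containing at least a quarter of the strong members of $N_c(v)\cap(Y\setminus Z)$, whenever $v\in S$ and $c$ is $c^*$ or is allotted to $v$. To do so, keep each vertex with probability $1/2$, and then add each of these sets for which the requirement fails. A set of size $b$ fails with probability at most $e^{-b/8}$, so we may assume that $O(|S|)$ vertices are added. Thus $Z^\circ$ misses at least $49\%$ of the bad vertices of each outer or middle colour. Next let $R$ contain each vertex of $Y$ independently with probability $\tau$.

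Let $U$ consist of $S\cup Z^*$ and the vertices of $Y$ that are good for fewer than half of the early inner colours in odd positions. Let $P$ consist of the vertices of $Y$ that fail to be good for at least $\sqrt\delta n$ inner colours outside $B$. Then $|U|=O(\gamma n)$ and $|P|=O(\sqrt\delta n)$.

Give distinct tails outside $Z\cup Z^*\cup Z^\circ$ to the colours of $J_0$, the middle colours and the inner colours up to $2r$. Use bad vertices for the first two kinds and good vertices for the third. Tails of colours that are not early must also avoid $U$. This is possible because $\kappa\ll\gamma\ll\delta$.

For the middle colours of $B$, choose the tails one by one, uniformly among the permitted vertices of $R\setminus P$. There are always at least $|R|/12$ choices. Let $\Lambda$ be the set of these tails.

Choose heads greedily, in $C$, $M$ and $X'$ respectively. Together with the fixed pairs this gives a forest $T$ whose paths have at most two pairs. Only $o(n)$ slots in $S$ are free. For each tail $u$ of a colour up to $2r$, move its head to the front of $<_u$, choose the lists of $u$ in larger colours again, declare $u$ not good, and add it to $U$.

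Call a colour of $B$ \emph{removable} if it is tame, is inner or middle, and either has no head in $M$ or has a head $x$ with
\begin{equation}\label{eq:removable}
 |G_c(x)\cap X'|>n/10\quad\text{for half of the colours }c\in[0.9n,0.95n].
\end{equation}
If $c$ in this interval is tame and $|G_c(x)\cap X'|\le n/10$, then $G_c(x)$ spans fewer than $0.07n^2$ pairs. So, by Lemma~\ref{lem:strong}(ii), only $o(n)$ vertices violate \eqref{eq:removable}. Hence all but $o(n)$ colours of $B$ are removable at any time. \emph{Remove} the last $d_0$ removable colours, deleting their pairs or vacating their positions.

\subsection{The exceptional vertices}

A colour of $J_0$, or a remaining middle colour, is \emph{movable} if it is not early. Its tail is a leaf outside $U$.

\begin{lemma}\label{lem:attach}
We can change $T$ and reassign the positions up to the end of $W$ so that the following hold for some $\sigma_0\le\sigma=o(n)$.
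\begin{enumerate}
\item[(i)] Every slot of $U$ is occupied or is set aside for a prescribed position.
\item[(ii)] Exactly $\sigma$ of these positions are vacant. Every unplaced colour among them is prescribed or flexible, and early colours are unchanged.
\item[(iii)] Each movable colour keeps its tail, either as a leaf of $T$ or as the isolated tail of a prescribed position. Middle colours in $T$ have their heads in $M$.
\item[(iv)] A new weak pair shares its supply with no other weak pair of $T$ or of the prescribed positions, nor with a list pair whose tail lies in $Y\setminus U$, except at a common tail.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each free slot of a vertex $y\in U$ its own eligible colour $c$, and call $(y,c)$ a \emph{demand}. If $y\in S$, use a colour allotted to $y$. If $\sigma_0=0$ and $y$ is a tail whose head lies in $S$, use a colour allotted to that head. In all other cases use an unallotted colour $c\ne c^*$ with $|N_c(y)\cap Y|\le Q$.

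We keep a counter $\sigma$, initially $\sigma_0$. The \emph{range} of a movable colour $j$ with tail $u$ consists of the strong members of $N_j(u)$ if $j$ is outer, and of $L_j(u)$ if $j$ is middle. It lies in $X\cup C$. The range of a demand is fixed when the demand is first treated. It consists of the members of $N_c(y)$ in $X\cup Z$, together with those in $Z^\circ$ if $y\in S$. Weak members are omitted unless $\sigma=0$. No range contains a tail chosen for the first forest.

\smallskip\noindent\emph{The first pass.}
Treat the demands in increasing order of $c$, skipping those whose vertex is saturated.

(A) Suppose $\sigma=0$, the colour $c$ is allotted to $v$, and an edge of $\cE(v,c)$ has two unsaturated vertices outside $X'$. Neither is a tail, so by \eqref{eq:window} they lie on different paths. Join them by a fixed pair of colour $c$, and replace the demand by $(y,c^*)$.

(B) Otherwise we search through the movable colours that have not been \emph{retired}; initially none has. A \emph{chain} is a sequence of distinct such colours $j_1,\ldots,j_l$, $l\ge0$, with heads $x_1,\ldots,x_l$, followed by a vertex $x_{l+1}$. We require $x_1$ to lie in the range of the demand, and $x_{t+1}$ in the range of $j_t$. If $\sigma>0$, we also require that $x_1$ is not on the path of $y$.

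Suppose a chain ends at an unsaturated vertex outside $X'$ that is not on the path of $y$. Move the head of each $j_t$ to $x_{t+1}$, and place $c$ on $yx_1$. The moved pairs are pendant, so a cycle could arise only if $\sigma=0$ and $x_1$ is on the path of $y$. Then $y$ is a tail with head $x_1$, so $\cE(x_1,c)$ has an extra edge. In that case use this edge as in (A), in place of $yx_1$.

If there is no such chain, the demand \emph{fails}. We then retire every colour that occurs in a chain, or could be appended to one because its head is the last vertex.

Whenever $c$ is placed, its position becomes vacant and we increase $\sigma$ by one. With at most one exception, each such step fills a free slot of $S$. Hence $\sigma=o(n)$.

Suppose a demand fails while $\sigma=0$. We claim that
\begin{equation}\label{eq:exact}
 \text{its range is $N_c(y)$, and all members outside $X'$ are saturated.}
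\end{equation}
A member of $N_c(y)$ in $Y\setminus Z$ would trigger (A) if $y\in S$, and would contradict \eqref{eq:window} otherwise. An unsaturated member outside $X'$ must be the other end of the path of $y$. It is not a tail, as just shown. By \eqref{eq:window} it does not form a fixed pair with $y$. So $y$ is a tail and this member is its head, which again triggers (A). This proves \eqref{eq:exact}.

\smallskip\noindent\emph{The second pass.}
Call the slot at the head of a retired colour its \emph{seat}. We match colours to seats and to positions up to the end of $W$. Initially each retired colour has its seat, and each unplaced inner colour has its position. We also include the inner colours up to $2r$. The options are as follows.
\begin{itemize}
\item An early inner colour has only its own position. Any other inner colour $i$ may take any position up to $2\lceil s(i)/2\rceil$, where it is still flexible.
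\item A retired colour with range $\Omega$ may take its own seat, any seat at $\Omega$ that was retired no later than itself, or any position smaller than $2|\Omega\cap X'|$. A position taken in this way is prescribed, with list $\Omega\cap X'$.
\end{itemize}

Treat the failed demands $(y,c)$ in order, skipping those for which $y$ has no free slot that is not set aside. Unmatch $c$. Its new options are the positions smaller than $2|\Omega\cap X'|$, where $\Omega$ is its range, and the seats at $\Omega$ retired no later than its failure. If one of these seats lies on the current path of $y$, exclude it. There is at most one, since its pair must be the last pair of that path.

We show below that there is an augmenting path from $c$. It keeps all seats filled, preserves the number of vacant positions, and creates no cycle in $T$. If $c$ receives a seat, that seat becomes its only option. If $c$ receives a position, we set aside a slot of $y$, and $c$ keeps only its options among the positions. This will prove (i)--(iii).

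Suppose there is no augmenting path. Then some set $\mathcal J\ni c$ of colours, all reachable from $c$ by alternating paths, has a set $\mathcal N$ of options with $|\mathcal N|<|\mathcal J|$. The positions in $\mathcal N$ form an interval $[1,\ell]$. All retired colours in $\mathcal J$ were retired by the time that $c$ failed. For the rest of this argument, $\sigma$ denotes the counter at that time.

Let $g$ count the demands treated so far in this pass, including $c$, whose initial positions exceed $\ell$. The initial seats and positions of all other members of $\mathcal J$ lie in $\mathcal N$. So do the initially vacant positions up to $\ell$. Therefore
\begin{equation}\label{eq:vacant}
 \text{fewer than $g$ positions up to $\ell$ were initially vacant.}
\end{equation}
In particular $g\ge1$, so $s(c)>\ell$. Thus $j=\max\mathcal J$ is $c$ or a retired colour. Let $\mu$ count the inner colours $i\le j$ that are not eligible and have $s(i)>\ell$. None of them lies in $\mathcal J$. We claim that
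\begin{equation}\label{eq:mu}
 \mu=O(\sigma+1),
\end{equation}
with a constant independent of $K$.

First let $j=c$ or let $j$ be outer. Let $e$ count the early colours that are middle or lie in $J_0$. Then $|\mathcal J|\le j-e-\mu$. The list of $j$ has at least $j$ slots, and its range omits only $O(\sigma+1)$ vertices. Indeed, $O(1)$ members are weak. For a demand with $y\notin S$, the members in $Y\setminus Z$ number at most $\sigma_0$, by \eqref{eq:window} or the choice of $c$. For $y\in S$, a quarter of the strong ones lie in $Z^\circ$. These were isolated at first and are not isolated when the demand fails, so they number at most $2\sigma$.

When $j$ was retired or failed, all but two members of its range outside $X'$ were saturated. Apart from $O(\sigma+1)$ slots, their slots were heads of early colours or are seats that $j$ may take. So $|\mathcal N|\ge j-e-O(\sigma+1)$, which gives \eqref{eq:mu}.

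Now let $j$ be middle. Let $j'$ count the inner and middle colours up to $j$, let $e'$ count the early middle colours, and let $b$ count the outer colours in $\mathcal J$. Then $|\mathcal J|\le j'-e'-\mu+b$. By \eqref{eq:inner} and the same count, $j$ has at least $j'-e'-O(\sigma+1)$ options, none of them in $C$. Each step of the first pass increases the number of outer colours with heads in $M$ by at most one, since only outer colours move between $C$ and $M$. So $\mathcal N$ also contains at least $b-\sigma$ seats in $C$. This proves \eqref{eq:mu}.

By \eqref{eq:mu}, $\ell\ge s(c)-o(n)$, so the $\sigma_0$ inserted positions are at most $\ell$. Let $g'$ count the eligible colours with initial positions in $(\ell,s(c)]$. Then \eqref{eq:vacant} gives $\sigma<g'$, so $\mu=O(g')$. On the other hand, eligibility gives $\mu\ge K(g'-1)$, and $\mu\ge Kg'$ if $j>c$. As $K$ is large, we obtain $g'=1$, $j=c$ and $\sigma=0$.

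We now count exactly. Put $z=2|N_c(y)\cap X'|$. Since $c$ is odd, $N_c(y)$ has $c+1$ slots. By \eqref{eq:exact}, and since at most one seat was excluded, $c$ may take at least $c-e-z$ seats. Hence
\[
 \ell+c-e-z\le|\mathcal N|\le|\mathcal J|-1\le c-e-1 .
\]
As $\ell\ge z-1$, equality holds throughout. So $\ell=z-1$ is odd and $c-1\in\mathcal J$, which forces $s(c-1)=\ell$. But then $c-1$ may take position $\ell+1$, a contradiction.

\smallskip\noindent\emph{Supplies.}
New weak pairs come only from (A), or from demands first treated while $\sigma=0$. By \eqref{eq:window}, their supplies contain no earlier fixed representative. If $y\notin S$, then $y$ is the only vertex of $Y\setminus C$ in an edge of $\cW_c(y)$. The edges of the families $\cE(v,c)$ meet $Y$ only in $Z^*\subseteq U$, which contains no tail of the first forest. So we need only compare the new pairs with each other.

Suppose demands at distinct vertices, both first treated while $\sigma=0$, share an edge of their supplies. One vertex lies in $S$ and the other in $S\cup Z^*$. Demands at $Z^*\setminus S$ come after all allotted colours, so the earlier demand is at a vertex of $S$. It would have triggered (A).

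Finally, suppose the edge used in (A) lies in the supply of an earlier failed demand. That demand is again at a vertex of $S$. The edge had two unsaturated vertices outside $X'$ at that time, so (A) would have been used then. This proves (iv).
\end{proof}

\subsection{Completing the cycle}

\begin{proposition}\label{prop:half}
We have $\xi\ne1/2$.
\end{proposition}
\begin{proof}
Suppose $\xi=1/2$, and apply Lemma~\ref{lem:attach}. Remove the last $\sigma-\sigma_0$ remaining removable colours. If this frees a slot at a head $x\in M$, choose a new inner colour $c$ as in \eqref{eq:removable}. Move $c$ to one of the $\sigma$ vacant positions up to $n/5$, and prescribe the tail $x$ and the list $G_c(x)\cap X'$.

Altogether $d'=d_0+\sigma-\sigma_0=o(n)$ colours have been removed. Let $d$ be $2|X'|$ minus the number of nonvacant positions. Then $d-d'$ is the number of removed colours that held a position, so
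\begin{equation}\label{eq:count}
 d'\le d\le2d' .
\end{equation}

Take each free slot of $P\setminus U$ that is not set aside, and prescribe it to its own unplaced early colour in an odd position for which its vertex is good. The definition of $U$ permits this. The list inequality is strict because the position is odd.

The positions before those of $B$ now form a schedule. Apply Proposition~\ref{prop:fill}, with all strong neighbourhoods and all sets of good vertices as the given sets. Every vertex of $P\cup U$ becomes saturated. So, by part (iii) of that proposition, all free slots outside $X'$ are at typical vertices. Place the remaining inner colours of $B$ in order, each with a uniformly random good isolated tail in $R'$. At least half of $R'$ is permitted each time. Now $X'$ has $d$ free slots, and only the open and removed colours are unplaced.

All but $o(n)$ colours $j\in B$ have a pair $u_jx_j$ with $x_j\in X$ and a randomly chosen tail $u_j$. By \eqref{eq:popular}, each $x\in X'$ satisfies $u_j\in G_j(x)$ for all but $O(\sqrt\eps)|B|$ of them.

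Most of these tails are still leaves. Indeed, the admissible set of an open colour is, up to $O(1)$ vertices, one of $n^{O(1)}$ sets determined before $\Lambda$ was chosen. By Proposition~\ref{prop:fill}(i) it therefore misses at most $13\eps|B|$ vertices of $\Lambda$. So $\Lambda$ has $O(\eps)|B|$ atypical vertices, and part (iv) protects the others. Consequently, each $x\in X'$ has at least $|B|/2$ colours $j$ for which $u_j$ is a leaf in $G_j(x)$. Replacing $u_jx_j$ by $u_jx$ moves a free slot from $x$ to $x_j$ and creates no cycle.

A removed colour $c$ is tame and is at least $n-o(n)$. Hence $|G_c(u)\triangle X|=o(n)$ for almost all $u\in Y$. By Lemma~\ref{lem:strong}(ii), $G_c$ contains all but $o(n^2)$ pairs that meet $X$.

Using \eqref{eq:count}, distribute the $d$ free slots of $X'$ among the removed colours, giving one or two to each. If $c$ has one slot, move it to a vertex $x_j$ that has an isolated $G_c$-neighbour in $R'$, and place $c$ on that pair. If $c$ has two, move them to vertices $x_j,x_{j'}$ on different paths with $x_jx_{j'}\in G_c$, and place $c$ there. These choices are possible: each slot can be moved to at least $|B|/5$ vertices, and a path has at most two leaves.

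Lemma~\ref{lem:close} now completes a Hamilton cycle. By \eqref{eq:private}, Lemma~\ref{lem:attach}(iv) and the choice of the orders $<_u$, it satisfies the hypotheses of Lemma~\ref{lem:lift}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was shown in the introduction. If sufficiency failed for some $r$ and infinitely many $n$, Section~\ref{sec:barriers} would give a number $\xi\in[0,1/2]$. Propositions~\ref{prop:zero}, \ref{prop:middle} and~\ref{prop:half} exclude every value.
\end{proof}

\section*{Declaration of generative AI use}
The proofs and text of this paper were produced by an AI system.

\end{document}
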